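\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\bar w}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fl}{\mathfrak l}
\newcommand{\es}{e^{-c/\eps}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Metastable viscous shocks]{Sharp asymptotics for metastable viscous shocks in systems of conservation laws}
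\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a parabolic or hyperbolic-parabolic system of conservation laws with viscosity $\eps$ on a bounded interval, the boundary data being the end states of a standing Lax shock. We assume that the shock is spectrally stable on the line. We show that its stability on the interval as $\eps\to0$ is governed by a number $\fr$ which measures the reflection of waves between the shock and the boundary. If $\fr<1$, the linearized operator has one exponentially small eigenvalue, separated from the rest of the spectrum by a uniform gap. Nearby solutions of the nonlinear problem then follow the translates of the shock for exponentially long times, and we compute the eigenvalue and the velocity of the shock explicitly. If $\fr>1$ and the travel times of the waves are rationally independent, there is an unstable eigenvalue of order one. For the barotropic Navier--Stokes equations, we verify all the hypotheses for shocks of arbitrary amplitude. This settles a problem raised by Mascia and Strani.
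\end{abstract}

\maketitle

\noindent\textbf{MSC 2020:} 35L67, 35B25, 35B35, 35P15, 76N06.\\
\textbf{Keywords:} Viscous shock, Metastability, Compressible Navier--Stokes equations, Non-self-adjoint operators, Exponentially small eigenvalue.

\tableofcontents

\section{Introduction}

\subsection{Setting and motivation}

Let $U,F$ be smooth maps from an open subset of $\R^n$ into $\R^n$, with $dU$ invertible, and let $B$ be a smooth matrix-valued map. For a small parameter $\eps>0$, consider the system
\begin{equation}\label{eq:sys}
U(w)_t+F(w)_x=\eps\,\big(B(w)w_x\big)_x,\qquad -1<x<1.
\end{equation}
We write $w=(\rho,v)\in\R^m\times\R^{n-m}$ and allow two cases.
\begin{itemize}
\item[1.] The \emph{parabolic case} $m=0$, where $B$ is invertible.
\item[2.] The \emph{fluid case} $m=1$, where $B=\diag(0,b)$ with $b$ invertible, and where the first equation is $\rho_t+(\rho u)_x=0$, $u$ being the first component of $v$.
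\end{itemize}
The second case contains the Navier--Stokes--Fourier system and the barotropic Navier--Stokes system
\begin{equation}\label{eq:NS}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+\big(\rho u^2+P(\rho)\big)_x=\eps\,\big(\mu(\rho)u_x\big)_x .
\end{equation}
All formulas are written for $m=1$. When $m=0$, everything that refers to the density is to be deleted.

We fix a standing viscous shock, that is a solution of
\begin{equation}\label{eq:profile}
B(\bw)\bw'=F(\bw)-F(w_-)\ \text{ on }\R,\qquad \bw(\pm\infty)=w_\pm,
\end{equation}
where $w_-\neq w_+$ and $F(w_-)=F(w_+)$. Setting $\Gamma_-w:=w$ and $\Gamma_+w:=v$, we impose the boundary conditions
\begin{equation}\label{eq:bc}
\Gamma_\pm\, w(t,\pm1)=\Gamma_\pm w_\pm .
\end{equation}
These are Dirichlet conditions if $m=0$ and inflow-outflow conditions if $m=1$. For each $\xi\in(-1,1)$, the function
$$\bw_\xi(x):=\bw\big((x-\xi)/\eps\big)$$
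is a steady solution of \eqref{eq:sys}. It satisfies \eqref{eq:bc} up to the error
$$\eta(\xi):=|\bw_\xi(-1)-w_-|+|\bw_\xi(1)-w_+|,$$
which is exponentially small under the hypotheses below. One therefore expects the shock to be metastable: it should keep its shape while its position drifts with an exponentially small velocity.

This phenomenon was identified by Kreiss and Kreiss \cite{KK} for the Burgers equation, and it is well understood for scalar laws. For systems, neither the maximum principle nor a conjugation to a self-adjoint operator is available, and waves travel back and forth between the shock and the boundary. Mascia and Strani \cite{MS2} studied \eqref{eq:NS}, \eqref{eq:bc} by formal arguments. They predicted that the first eigenvalue is negative and exponentially small, and pointed out that no rigorous result was available. The aim of this paper is to prove metastability and to find the law of motion, for \eqref{eq:NS} and for the general system \eqref{eq:sys}.

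\subsection{Hypotheses on the system and on the shock}

We set $A^0:=dU$ and
$$
M:=(A^0)^{-1}dF=\begin{pmatrix}u&\rho\, e_1^T\\ q&*\end{pmatrix},\qquad
D:=(A^0)^{-1}B=\begin{pmatrix}0&0\\0&d\end{pmatrix}.
$$
A subscript $\pm$ means evaluation at $w_\pm$. We also write $A_\pm:=dF(w_\pm)$ and $[U]:=U(w_+)-U(w_-)$.

\begin{assumption}\label{A1}
On the closure of $\bw(\R)$, the matrix $d+d^T$ is positive definite. If $m=1$, the functions $\rho$, $u$ and $e_1^Td^{-1}q$ are moreover positive there.
\end{assumption}

\begin{assumption}\label{A2}
There are symmetric positive definite matrices $S_\pm$, block diagonal with respect to $(\rho,v)$, such that $S_\pm M_\pm$ is symmetric and $\la S_\pm D_\pm w,w\ra>0$ whenever $v\ne0$. The eigenvalues $a_1^\pm<\dots<a_n^\pm$ of $M_\pm$ are simple, and for some $p$ they satisfy the Lax inequalities
$$a_{p-1}^-<0<a_p^-,\qquad a_p^+<0<a_{p+1}^+ .$$
\end{assumption}

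In the physical examples, $S_\pm$ is provided by the entropy. Let $(r_j^\pm)_j$ be an $S_\pm$-orthonormal basis of eigenvectors of $M_\pm$. The wave $(j,\pm)$ is called \emph{incoming} if it travels towards the shock, that is if $\pm a_j^\pm<0$, and \emph{outgoing} otherwise. There are $n-1$ outgoing waves.

For a function $W$ of $x$, we introduce the differential operator
\begin{equation}\label{eq:L}
L^\eps_Wz:=A^0(W)^{-1}\Big(\eps B(W)z'+\eps\big(dB(W)z\big)W'-dF(W)z\Big)' .
\end{equation}
It is the linearization of \eqref{eq:sys} at $W$ when $W$ is steady. The next hypothesis is the usual spectral stability of the shock on the line, or Evans function condition \cite{ZH}.

\begin{assumption}\label{A3}
\begin{enumerate}
\item[i)] If $\Re\lambda\ge0$ and $\lambda\neq0$, the equation $L^1_{\bw}z=\lambda z$ has no nonzero exponentially decaying solution on $\R$.
\item[ii)] The exponentially decaying solutions of $L^1_{\bw}z=0$ are the multiples of $\bw'$.
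\item[iii)] The vector $[U]$ and the vectors $A_\pm r_j^\pm$, with $(j,\pm)$ outgoing, form a basis of $\R^n$.
\end{enumerate}
\end{assumption}

\subsection{The reflection matrix and the limiting velocity}

Linear boundary layers are the solutions of
\begin{equation}\label{eq:layer}
D_\pm\zeta'=M_\pm\zeta .
\end{equation}
Let $E_\pm$ be the space of the $z\in\C^n$ such that $\Gamma_\pm z=\Gamma_\pm\zeta(0)$ for some solution of \eqref{eq:layer} which decays as $x\to\mp\infty$. The condition $z\in E_\pm$ is the residual boundary condition in the sense of \cite{GS}. The following lemma, of a classical type, is proved in Section~\ref{sec:alg}.

\begin{lemma}\label{lem:wall}
Under Assumptions~\ref{A1} and~\ref{A2}, the space $E_\pm$ is a complement in $\C^n$ of the span of the incoming vectors $r_j^\pm$.
\end{lemma}

Let $\alpha=(\alpha_j^\pm)\in\C^{2n}$ represent the amplitudes of the waves when they arrive at the shock or at the boundary. We define the emitted amplitudes $\beta=(\beta_j^\pm)$ by the conditions
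\begin{equation}\label{eq:K}
z_\pm^{\rm b}\in E_\pm,\qquad A_+z_+^{\rm s}-A_-z_-^{\rm s}\in\C\,[U],
\end{equation}
where the states at the boundary and at the shock are
\begin{equation}\label{eq:states}
z^{\rm b}_\pm=\sum_{\rm out}\alpha_j^\pm r_j^\pm+\sum_{\rm in}\beta_j^\pm r_j^\pm,\qquad
z^{\rm s}_\pm=\sum_{\rm in}\alpha_j^\pm r_j^\pm+\sum_{\rm out}\beta_j^\pm r_j^\pm .
\end{equation}
By Lemma~\ref{lem:wall} and Assumption~\ref{A3}~iii), \eqref{eq:K} is equivalent to $\beta=K\alpha$ for a unique matrix $K$. Let $\mathbb D$ be the set of diagonal matrices $\Theta=\diag(\theta_j^\pm)$ with $|\theta_j^\pm|\le1$, and put
$$\fr:=\max_{\Theta\in\mathbb D}\ \big(\text{spectral radius of }K\Theta\big).$$

\begin{assumption}\label{A4}
One has $\fr<1$, that is $\det(1-K\Theta)\neq0$ for all $\Theta\in\mathbb D$.
\end{assumption}

This has the form of the Hale--Silkowski criterion for difference equations \cite[Section~9.6]{HV}. It involves neither $\eps$ nor $\xi$.

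If $z_\pm\in E_\pm$ and $A_+z_+-A_-z_-\in\C[U]$, then the coordinates of $(z_-,z_+)$ form a fixed vector of $K$. Under Assumption~\ref{A4} they vanish, and a count of dimensions gives $\C^n=A_-E_-\oplus A_+E_+\oplus\C[U]$. There is thus a unique linear form $\fl$, which is real, such that
$$\fl=0\ \text{ on }A_-E_-\oplus A_+E_+,\qquad \fl([U])=1 .$$
The velocity of the shock will be given by
\begin{equation}\label{eq:V}
V_\eps(\xi):=\fl\Big(F\big(\bw_\xi(-1)\big)-F\big(\bw_\xi(1)\big)\Big).
\end{equation}
Finally, we introduce the travel times $\tau_j^\pm(\xi):=(1\mp\xi)/|a_j^\pm|$ and
$$\Theta_\xi(\lambda):=\diag\big(e^{-\lambda\tau_j^\pm(\xi)}\big),\qquad \Delta_\xi(\lambda):=\det\big(1-K\Theta_\xi(\lambda)\big).$$

\subsection{Main results and comments}

We fix a compact interval $I\subset(-1,1)$. Perturbations are written $z=(\phi,\psi)$, according to the splitting $w=(\rho,v)$. We let $L^\eps_W$ act in $L^2(-1,1)$ with domain $\{z\in H^1\times H^2:\ \Gamma_\pm z(\pm1)=0\}$.

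\begin{theorem}\label{th:spec}
Let Assumptions~\ref{A1} to~\ref{A3} hold and fix $c_0>0$. Let $\xi\in I$, and let $W$ be a real function such that $\|W-\bw_\xi\|_{C^2}\le e^{-c_0/\eps}$.
\begin{enumerate}
\item[i)] Suppose that $\fr<1$. There are $\gamma,c,C>0$ such that the following holds for small $\eps$, uniformly in $\xi$ and $W$. The spectrum of $L^\eps_W$ in $\{\Re\lambda\geq-\gamma\}$ consists of one real, algebraically simple eigenvalue $\lambda_W=\cO(\es)$. Its spectral projector $\Pi$ satisfies
\begin{equation}\label{eq:semi}
\|\Pi\|\le C\eps^{-1/2},\qquad\|e^{tL^\eps_W}(1-\Pi)\|\le C\eps^{-2}e^{-\gamma t}\quad(t\ge0).
\end{equation}
If $W=\bw_\xi$, then $\lambda_W=V_\eps'(\xi)+\cO(\es\eta(\xi))$.
\item[ii)] Suppose that $\xi$ is fixed and that $\Delta_\xi(\lambda_0)=0$ with $\Re\lambda_0>0$. Then $L^\eps_W$ has an eigenvalue which tends to $\lambda_0$ as $\eps\to0$. Such a $\lambda_0$ exists when $\fr>1$ and the $\tau_j^\pm(\xi)$ are rationally independent.
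\end{enumerate}
\end{theorem}

The second theorem concerns the nonlinear problem. By a solution on $[0,T]$ we mean a function $w\in C([0,T];H^1)$ with $v\in L^2(0,T;H^2)$ which satisfies \eqref{eq:sys} and \eqref{eq:bc}.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{A1} to~\ref{A4} hold. There are $N,\gamma,c>0$ and, for small $\eps$, smooth maps $\xi\mapsto W_\xi\in H^1(-1,1)$ and $\xi\mapsto\cV_\eps(\xi)\in\R$ on $I$ with the following properties.
\begin{enumerate}
\item[i)] The function $W_\xi$ satisfies \eqref{eq:bc} and $\|W_\xi-\bw_\xi\|_{C^2}\le\es$. Moreover,
$$|\cV_\eps(\xi)-V_\eps(\xi)|+|\cV_\eps'(\xi)-V_\eps'(\xi)|\le\es\eta(\xi).$$
\item[ii)] The function $W_\xi$ is a steady state if and only if $\cV_\eps(\xi)=0$. In this case, its small eigenvalue is $\cV_\eps'(\xi)(1+\cO(\es))$.
\item[iii)] Let $\xi_0$ be interior to $I$. Let $w_0$ satisfy \eqref{eq:bc} and
$$\delta_0:=\|w_0-W_{\xi_0}\|_{H^1}\le\eps^{2N}.$$
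There is a Lipschitz function $\xi(t)$ with $\xi(0)=\xi_0$, defined up to the first time $T_*\in(0,+\infty]$ at which it reaches $\partial I$, such that the solution issued from $w_0$ exists on $[0,T_*)$ and
\begin{equation}\label{eq:law}
\begin{split}
\|w(t)-W_{\xi(t)}\|_{H^1}&+\big|\dot\xi(t)-\cV_\eps(\xi(t))\big|\\
&\le\es\,|\cV_\eps(\xi(t))|+\eps^{-N}\delta_0\,e^{-\gamma t}.
\end{split}
\end{equation}
Here $\dot\xi$ is the right derivative. If $T_*=+\infty$, then $w(t)$ converges in $H^1$ to one of the steady states of ii).
\end{enumerate}
\end{theorem}

In particular, $T_*$ is at least exponentially large when $\xi_0$ stays away from $\partial I$.

For the barotropic system, no spectral hypothesis is needed. Assume that $\mu$, $P'$ and $(\rho^2P')'$ are positive, which covers the pressures $\rho^\nu$ with $\nu\ge1$. Let $u_->u_+>0$ and $\rho_\pm>0$ satisfy the Rankine--Hugoniot relations with zero speed. There is then a profile $\bw=(\bar\rho,\bar u)$, and we define the positive constants
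\begin{gather*}
s_\pm:=\sqrt{P'(\rho_\pm)},\qquad \kappa_\pm:=\frac{\rho_\pm|u_\pm^2-s_\pm^2|}{\mu(\rho_\pm)u_\pm},\qquad \kappa:=\kappa_-+\kappa_+,\\
b_\pm:=\lim_{x\to\pm\infty}e^{\kappa_\pm|x|}\mu(\bar\rho)|\bar u'|,\qquad
\mathfrak m:=\frac{u_+}{(u_+^2+s_+^2)(\rho_+-\rho_-)} .
\end{gather*}

\begin{corollary}\label{cor:NS}
Every such shock of \eqref{eq:NS} satisfies Assumptions~\ref{A1} to~\ref{A4}, with $\fr=(s_+-u_+)/(s_++u_+)$. Up to a factor $1+\cO(\es)$ in each of the two terms,
\begin{equation}\label{eq:VNS}
\cV_\eps(\xi)=\mathfrak m\,b_-e^{-\kappa_-(1+\xi)/\eps}-\mathfrak m\,b_+e^{-\kappa_+(1-\xi)/\eps}.
\end{equation}
Suppose that $(\kappa_+-\kappa_-)/\kappa$ is interior to $I$. Then $\cV_\eps$ has exactly one zero,
$$\xi_*=\frac1\kappa\Big(\kappa_+-\kappa_-+\eps\ln\frac{b_-}{b_+}\Big)+\cO(\es),$$
and the first eigenvalue at the steady state $W_{\xi_*}$ is
\begin{equation}\label{eq:eigNS}
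-\frac{\mathfrak m\,\kappa}{\eps}\;b_-^{\kappa_+/\kappa}\,b_+^{\kappa_-/\kappa}\;
\exp\Big(-\frac{2\kappa_-\kappa_+}{\kappa\,\eps}\Big)\big(1+\cO(\es)\big).
\end{equation}
If $\xi_0$ lies in a fixed compact subset of the interior of $I$, the solutions of Theorem~\ref{th:main} are global and converge to $W_{\xi_*}$.
\end{corollary}

We now compare these statements with earlier work. For the Burgers equation with $w_\pm=\mp1$, formula \eqref{eq:V} reduces at leading order to $e^{-(1+\xi)/\eps}-e^{-(1-\xi)/\eps}$. The scalar law of motion was obtained formally by Laforgue and O'Malley \cite{LO} and by Reyna and Ward \cite{RW}. It was justified by de Groen and Karadzhov \cite{dGK} through the comparison principle. Mascia and Strani \cite{MS1} developed an abstract approach in the spirit of Carr and Pego \cite{CP}, in which the spectral picture is a hypothesis, and applied it to scalar laws. Strani \cite{St1,St2} extended this approach and treated the Jin--Xin relaxation of a scalar law.

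For strictly parabolic systems, Kreiss, Kreiss and Lorenz \cite{KKL} studied the convergence to a stationary shock on a finite interval, with boundary conditions adapted to the layer. For \eqref{eq:NS}, Melinand and Zumbrun \cite{MeZ} proved existence and uniqueness of steady states for general inflow-outflow data. They proved stability for small amplitudes and checked it numerically for large ones. The limiting position of steady viscous shocks was studied by Fang and Zhao \cite{FZ}. For truncated standing shocks, Barker, Melinand and Zumbrun \cite[Section~10.2]{BMZ} excluded the eigenvalue $0$ and the unstable eigenvalues of size $1/\eps$. Theorem~\ref{th:spec} deals with the remaining region $|\lambda|\ll1/\eps$, where reflection matters.

Corollary~\ref{cor:NS} confirms the prediction of \cite{MS2} on the first eigenvalue. The formal equation of motion proposed there contains this eigenvalue as an additional factor, and \eqref{eq:VNS} shows that this factor is absent. We know of no earlier proof of a sharp law of motion for the systems \eqref{eq:sys}, \eqref{eq:bc}.

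Assumption~\ref{A4} holds automatically in two further situations.

\begin{proposition}\label{prop:auto}
\begin{enumerate}
\item[i)] If $U(w)=w$ and $B$ is the identity, then Assumptions~\ref{A1} to~\ref{A3} imply $\fr=0$.
\item[ii)] Let $w_*$ be a state at which the inequalities of Assumption~\ref{A1} hold, and near which there is a continuous symmetrizer $S(w)$ as in Assumption~\ref{A2}. Suppose that $M(w_*)$ has simple eigenvalues and that the $p$-th one vanishes. Then $\fr<1$ for all standing Lax $p$-shocks with $w_\pm$ close enough to $w_*$.
\end{enumerate}
\end{proposition}

Assumption~\ref{A3} is known for weak genuinely nonlinear shocks of dissipative symmetric systems \cite{HZ,MaZ}. Theorem~\ref{th:main} thus applies to weak Navier--Stokes--Fourier shocks. In contrast with convex scalar laws, the small eigenvalue of a system may be positive.

\begin{proposition}\label{prop:ex}
There is a $3\times3$ system with identity viscosity and a shock satisfying Assumptions~\ref{A1} to~\ref{A4} such that, for all small $\eps$, one of the $W_\xi$ is a steady state whose small eigenvalue is positive.
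\end{proposition}

Two questions are not addressed here. The first is the critical case $\fr=1$. The second is the formation of the layer from general data, since Theorem~\ref{th:main} starts at a polynomially small distance from a shock.

The proofs combine several known tools with a compactness argument (Lemma~\ref{lem:limit}) which treats all the frequencies $|\lambda|\lesssim1/\eps$ at once. We count the small eigenvalues with a Grushin problem \cite{SZ} and compute them with an accurate quasimode. Le Peutrec and Michel \cite{LM} proceed in this way for non-reversible diffusions, where a self-adjoint structure is also missing. Our additional unknown is the speed of the shock, balanced by a phase condition as in \cite{GMWZ}. The energy estimates use the weight of Goodman \cite{Go}, the effective viscous flux \cite{Ho}, and the effective velocity, which goes back to Kanel' \cite{Ka}.

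Throughout, $c$ and $C$ are positive constants which may change from line to line, and $\eps$ is small.

\section{Algebraic preparation}\label{sec:alg}

In this section we work at one of the states $w_\pm$ and omit the subscript on the matrices. We put $Q(z):=\la SMz,z\ra$, so that $Q(\sum z_jr_j)=\sum a_j|z_j|^2$.

\subsection{Proof of Lemma~\ref{lem:wall}}

Let $\zeta=(\phi,\psi)$ solve \eqref{eq:layer}. The first row gives $\phi=-\rho\psi_1/u$, and the other rows take the form $\psi'=G\psi$. The matrix $G$ is invertible because $M$ is. Moreover,
\begin{equation}\label{eq:mono}
Q(\zeta)'=2\Re\la SD\zeta',\zeta'\ra\ge c|\psi'|^2 .
\end{equation}
Hence $G$ has no purely imaginary eigenvalue, since $Q$ would be constant along the corresponding solution.

Let $E^s$ and $E^u$ be the spaces of initial values of the solutions which decay at $+\infty$ and at $-\infty$ respectively. Integrating \eqref{eq:mono} and using $\psi'(x)=e^{xG}G\psi(0)$, we get $Q(\zeta)\le-c|G\psi|^2$ on $E^s$ and $Q(\zeta)\ge c|G\psi|^2$ on $E^u$. For $e\in\Ker\Gamma_+$, we have $Q(e)=S_{11}u|e|^2$, and $\la SM\zeta,e\ra=0$ because the first component of $M\zeta$ vanishes. Therefore
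\begin{equation}\label{eq:Q}
\begin{aligned}
Q(\zeta)&\le-c|G\psi|^2&&(\zeta\in E^s),\\
Q(\zeta+e)&\ge c\big(|G\psi|^2+|e|^2\big)&&(\zeta\in E^u,\ e\in\Ker\Gamma_+).
\end{aligned}
\end{equation}
It follows that the two sums
$$E^s+\operatorname{Span}(r_j:a_j>0),\qquad E^u+\Ker\Gamma_++\operatorname{Span}(r_j:a_j<0)$$
are direct. Their dimensions add up to $2n$, so both equal $\C^n$. Since $E_-$ is the space $E^s$ at $w_-$ and $E_+$ is the space $E^u\oplus\Ker\Gamma_+$ at $w_+$, the lemma follows.\qed

\medskip
Equation \eqref{eq:profile} is an autonomous differential equation for $\bar v$, whose linearizations at the end points are the hyperbolic matrices $G_\pm$. Thus, for every $i\geq1$,
\begin{equation}\label{eq:decay}
|\bw^{(i)}(x)|\le C_i|\bw(x)-w_\pm|\le C_i'e^{-c|x|}\qquad(\pm x\ge0).
\end{equation}

\subsection{The eigenvalue equation at the end states}

With $y:=Bz'-Az$ and $Y:=(y,\psi)$, the equation $\lambda z+Mz'=Dz''$ becomes a system $Y'=\A(\lambda)Y$ of size $2n-m$. The component $\phi$ is recovered from $y_1=-u\phi-\rho\psi_1$.

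\begin{lemma}\label{lem:const}
\begin{enumerate}
\item[i)] Let $\Re\lambda\ge0$ and $\lambda\ne0$. Then $\A(\lambda)$ has no purely imaginary eigenvalue. A bounded solution on $\{\pm x\le0\}$ such that $\Gamma_\pm z(0)=0$ vanishes identically.
\item[ii)] For small $\lambda$, the matrix $\A(\lambda)$ has $n$ holomorphic eigenvalues $\mu_j(\lambda)=-\lambda/a_j+\cO(\lambda^2)$, with holomorphic left eigenvectors $l_j(\lambda)$. The number $l_j(0)Y$ is the $j$-th coordinate of $-A^{-1}y$ in the basis $(r_i)_i$. Moreover,
\begin{equation}\label{eq:sign}
\operatorname{sgn}(a_j)\Re\mu_j(\lambda)\le C\max(0,-\Re\lambda).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
i) Suppose that $(\lambda+ikM+k^2D)z=0$ with $k\in\R$. If $k=0$, then $z=0$. Otherwise, pairing with $Sz$ gives $\psi=0$. Then $q\phi=0$, and $q\neq0$ by Assumption~\ref{A1}, so $z=0$ again.

A bounded solution on a half-line therefore decays exponentially. Pairing the equation with $Sz$, we obtain
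$$\Re\lambda\int\la Sz,z\ra+\Re\int\la SDz',z'\ra\pm\tfrac12Q(z(0))=0 .$$
The three terms are nonnegative. Hence $\psi=0$, then $q\phi'=0$, and $z=0$.

ii) For $\lambda=0$, the system is block triangular with diagonal blocks $0$ and $G$. So $0$ is a semisimple eigenvalue of multiplicity $n$, and the left eigenspace consists of the linear forms in $y$. On the kernel we have $z=-A^{-1}y$. Since $y'=\lambda A^0z$, the restriction of $\A(\lambda)$ to the perturbed eigenspace is represented by $\lambda(-A^0A^{-1}+\cO(\lambda))$. The eigenvalues $-1/a_j$ of $-A^0A^{-1}$ are simple, which gives $\mu_j$ and $l_j$.

By i), $\Re\mu_j$ does not vanish on the connected set $\{\Re\lambda\ge0,\ 0<|\lambda|<c\}$. It has there the sign of $-a_j$, as one sees for $\lambda>0$. Since $\mu_j$ is Lipschitz, \eqref{eq:sign} follows.
\end{proof}

\section{Spectral analysis}\label{sec:spec}

In this section we use the variable $(x-\xi)/\eps$, still denoted by $x$. The interval becomes $J=(\ell_-,\ell_+)$ with $\ell_\pm=(\pm1-\xi)/\eps$, and $\eps L^\eps_W$ becomes
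$$\cL z=A^0(W)^{-1}y',\qquad y:=B(W)z'+\big(dB(W)z\big)W'-dF(W)z .$$
Here $W=(\rho_W,v_W)$ satisfies $\|W-\bw\|_{C^2(J)}\le e^{-c_0/\eps}$. The norm of $L^2(J)$ is written $\|\cdot\|$, and we set $Y:=(y,\psi)$ as above.

The resolvent equation is a first order system for $Y$ with as many boundary conditions as unknowns. Hence $\lambda-\cL$ is invertible as soon as it is injective.

\subsection{High frequencies}

In nonconservative form,
\begin{equation}\label{eq:noncons}
\cL z=\Big(-(u_W\phi+\rho_W\psi_1)',\ \ d(W)\psi''-q_W\phi'+\cO(|z|+|\psi'|)\Big),
\end{equation}
where $q_W=q(W)+\cO(|W'|)$ is bounded in $C^1$. We introduce the row vector $k$ and the weight $\omega$ defined by
$$k:=\rho_W\,e_1^Td(W)^{-1},\qquad \omega(x):=\exp\Big(-\Lambda\int_{-\infty}^x|\bw'|\Big).$$
By Assumption~\ref{A1}, we can fix $\Lambda$ and $c_1>0$ such that
\begin{equation}\label{eq:weight}
\tfrac14\Lambda|\bw'|u_W+kq_W-2|u_W'|\ge c_1\quad\text{on }J .
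\end{equation}
The functions $\omega$ and $1/\omega$ are bounded independently of $\eps$.

\begin{lemma}\label{lem:high}
There is $R>0$ such that $\|(\lambda-\cL)^{-1}\|\le C$ for $\Re\lambda\ge-c_1/2$ and $|\lambda|\ge R$. The operator $\cL$ generates a semigroup, and $\|e^{t\cL}\|\le e^{Ct}$.
\end{lemma}

\begin{proof}
Let $(\lambda-\cL)z=f=(f_0,f_1)$ and $\mathsf n:=\|\phi\|+\|f\|$. We pair the second equation with $\psi$ and integrate by parts the terms in $\psi''$ and $\phi'$. The real part gives $\|\psi'\|^2\le C(\mathsf n^2+\|\psi\|^2)$. The modulus then gives the same bound for $|\lambda|\|\psi\|^2$. Thus, for $R$ large,
\begin{equation}\label{eq:psi}
\|\psi'\|+|\lambda|^{1/2}\|\psi\|\le C\mathsf n .
\end{equation}
Put $g:=d(W)\psi'-q_W\phi$. By \eqref{eq:psi} and the second equation, $\|g\|_{H^1}\le C|\lambda|^{1/2}\mathsf n$. The first equation can be written
$$\lambda\phi+u_W\phi'+(u_W'+kq_W)\phi=f_0-\rho_W'\psi_1-kg .$$
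Pairing it with $\omega\phi$ and using \eqref{eq:weight} and $\phi(\ell_-)=0$, we find
$$\|\phi\|^2+|\phi(\ell_+)|^2\le C(\|f\|+\|\psi\|)\|\phi\|+C|\la\omega kg,\phi\ra| .$$
In the last term we substitute $\phi=\lambda^{-1}(f_0-(u_W\phi+\rho_W\psi_1)')$ and integrate by parts. This bounds it by $C|\lambda|^{-1/2}\mathsf n(\mathsf n+|\phi(\ell_+)|)$. For $R$ large, we conclude that $\|z\|\le C\|f\|$.

Integration by parts in \eqref{eq:noncons} also gives $\Re\la\cL z,z\ra\le C\|z\|^2$. The last assertion follows from the Lumer--Phillips theorem.
\end{proof}

\subsection{The Grushin problem}

Given $f$ and $h=(h_-,h_+,h_0)\in\C^n\times\C^n\times\C$, we look for a function $z$ and a number $\sigma$ such that
\begin{equation}\label{eq:G}
(\lambda-\cL)z-\sigma\bw'=f,\qquad \Gamma_\pm z(\ell_\pm)=\Gamma_\pm h_\pm,\qquad \la z,\bw'\ra=h_0 .
\end{equation}
The differential equation reads
\begin{equation}\label{eq:Y}
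Y'=\A(x,\lambda)Y-\big(A^0(W)(\sigma\bw'+f),0\big),
\end{equation}
where $\A(x,\lambda)=\A_\pm(\lambda)+\cO(e^{-c|x|}+\es)$ for $\pm x\ge0$ and $|\lambda|\le R$. We have added one unknown and one condition, so uniqueness again implies existence. The next lemma identifies the only obstruction to a uniform estimate.

\begin{lemma}\label{lem:limit}
Let Assumptions~\ref{A1} to~\ref{A3} hold. Suppose that, along a sequence $\eps\to0$, we have solutions of \eqref{eq:G} with
$$\|Y\|_\infty+|\sigma|=1,\qquad\|f\|_{L^1}+|h|\to0,\qquad|\lambda|\le R,\qquad\liminf\frac{\Re\lambda}\eps\ge0 .$$
Then $\det(1-K\Theta)=0$ for some $\Theta\in\mathbb D$. If $\xi$ is fixed and $\lambda/\eps\to\lambda_0$, this holds with $\Theta=\Theta_\xi(\lambda_0)$.
\end{lemma}

\begin{proof}
We extract subsequences without mention. In particular, $\lambda\to\lambda_\infty$ with $\Re\lambda_\infty\geq0$, and $\sigma\to\sigma_\infty$.

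\smallskip\noindent
\textbf{Step 1: local limits.} By \eqref{eq:Y}, $Y$ is the sum of a uniformly Lipschitz function and of a function which tends uniformly to $0$. Hence every sequence of translates $Y(x_\eps+\cdot)$ has a bounded, locally uniform limit. There are three kinds of limits.
\begin{itemize}
\item[--] For $x_\eps=0$, we get the \emph{shock limit}. It solves $(\lambda_\infty-L^1_{\bw})z=\sigma_\infty\bw'$ on $\R$, and $\la z,\bw'\ra=0$.
\item[--] For $x_\eps=\ell_\pm$, we get the \emph{boundary limits}. They solve $Y'=\A_\pm(\lambda_\infty)Y$ on $\{\pm x\le0\}$, and $\Gamma_\pm z(0)=0$.
\item[--] If the distance from $x_\eps$ to $\{\ell_-,0,\ell_+\}$ tends to infinity, we get an \emph{interior limit}. It solves $Y'=\A_\pm(\lambda_\infty)Y$ on $\R$.
\end{itemize}
Choosing for $x_\eps$ a maximum point of $|Y|$, we see that $\sigma_\infty$ and these limits cannot all vanish.

\smallskip\noindent
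\textbf{Step 2: $\lambda_\infty=0$.} Otherwise, the boundary and interior limits vanish by Lemma~\ref{lem:const}~i). If $z$ is the shock limit, then $z-(\sigma_\infty/\lambda_\infty)\bw'$ is a bounded solution of the eigenvalue equation. It decays exponentially, since the matrices $\A_\pm(\lambda_\infty)$ are hyperbolic, so it vanishes by Assumption~\ref{A3}~i). The relation $\la z,\bw'\ra=0$ then gives $\sigma_\infty=0$ and $z=0$. This contradicts Step~1.

\smallskip\noindent
\textbf{Step 3: reflection.} For the shock limit, we now have $y'=-\sigma_\infty U(\bw)'$. Thus $\psi$ is a bounded solution of $\psi'=G_\pm\psi+\text{const}+\cO(e^{-c|x|})$ on $\{\pm x\geq0\}$. Since $G_\pm$ is hyperbolic, $z$ converges exponentially to $z^{\rm s}_\pm:=-A_\pm^{-1}y(\pm\infty)$, and
\begin{equation}\label{eq:RH}
A_+z_+^{\rm s}-A_-z_-^{\rm s}=\sigma_\infty[U].
\end{equation}
For a boundary limit, $y$ is constant. Hence $z=z^{\rm b}_\pm+\zeta_\pm$, where $z_\pm^{\rm b}:=-A_\pm^{-1}y$ and $\zeta_\pm$ is a bounded, and thus decaying, solution of \eqref{eq:layer}. The boundary condition gives $z_\pm^{\rm b}\in E_\pm$. Defining $\alpha$ and $\beta$ by \eqref{eq:states}, we obtain $\beta=K\alpha$.

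\smallskip\noindent
\textbf{Step 4: propagation.} For $\pm x\ge0$, the function $Y_j^\pm:=l_j^\pm(\lambda)Y$ satisfies
\begin{equation}\label{eq:amp}
(Y_j^\pm)'=\mu_j^\pm(\lambda)Y_j^\pm-l_j^\pm(\lambda)\big(A^0(W)f,0\big)+\cO(e^{-c|x|}+\es).
\end{equation}
We integrate this equation in the direction of $\operatorname{sgn}a_j^\pm$. By \eqref{eq:sign} and the hypothesis on $\Re\lambda$, the propagator then has modulus at most $1+o(1)$ over distances $\cO(1/\eps)$. We may therefore define $\Theta\in\mathbb D$ by
$$\theta_j^\pm:=\lim\,\exp\big(\operatorname{sgn}(a_j^\pm)\,\mu_j^\pm(\lambda)\,|\ell_\pm|\big).$$
If $\xi$ is fixed and $\lambda/\eps\to\lambda_0$, then $\Theta=\Theta_\xi(\lambda_0)$.

The value $Y_j^\pm(\ell_\pm)$ tends to the $j$-th coordinate of $z_\pm^{\rm b}$. For fixed $x_0>0$, the value $Y_j^\pm(\pm x_0)$ tends to the $j$-th coordinate of $z_\pm^{\rm s}$, up to $\cO(e^{-cx_0})$. We integrate \eqref{eq:amp} between $\pm x_0$ and $\ell_\pm$, let $\eps\to0$, and then let $x_0\to\infty$. This gives $\alpha=\Theta\beta$, so that $\beta=K\Theta\beta$. The same integration gives
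\begin{equation}\label{eq:bulk}
\limsup_{\eps\to0}\ \sup_{\pm x\ge x_0}|Y_j^\pm(x)|\le|\beta_j^\pm|+Ce^{-cx_0}.
\end{equation}

\smallskip\noindent
\textbf{Step 5: $\beta\neq0$.} Suppose that $\beta=0$, so that $\alpha=0$. Then $\sigma_\infty=0$ by \eqref{eq:RH}. The shock limit decays exponentially and is orthogonal to $\bw'$, so it vanishes by Assumption~\ref{A3}~ii). The boundary limits reduce to $\zeta_\pm$, and they vanish because $\Gamma_\pm\zeta_\pm(0)=0$. By \eqref{eq:bulk}, an interior limit has $y=0$. Its component $\psi$ is then a bounded solution of $\psi'=G_\pm\psi$ on $\R$, and vanishes too. This contradicts Step~1.
\end{proof}

\begin{proposition}\label{prop:G}
Let Assumptions~\ref{A1} to~\ref{A4} hold. There is $\gamma>0$ such that, for $|\lambda|\le R$ and $\Re\lambda\ge-\gamma\eps$, the problem \eqref{eq:G} has a unique solution. It is holomorphic in $\lambda$ and satisfies
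\begin{equation}\label{eq:Gest}
\|Y\|_\infty+|\sigma|\le C\big(\|f\|_{L^1}+|h|\big).
\end{equation}
If $W=\bw$, $\lambda=0$ and $f=0$, then
\begin{equation}\label{eq:sigma0}
\sigma=\fl(A_+h_+-A_-h_-)+\cO(\es|h|).
\end{equation}
\end{proposition}

\begin{proof}
If \eqref{eq:Gest} failed for arbitrarily small $\gamma$ and $\eps$ and arbitrarily large $C$, Lemma~\ref{lem:limit} would contradict Assumption~\ref{A4}. This estimate gives uniqueness, hence existence and holomorphy.

We turn to \eqref{eq:sigma0}. In this paragraph, all relations hold up to $\cO(\es|h|)$. From $y'=-\sigma U(\bw)'$ we get
$$y(\ell_+)-y(\ell_-)=-\sigma[U].$$
Between $\ell_\pm/2$ and $\ell_\pm$, the function $\zeta:=z+A_\pm^{-1}y(\ell_\pm)$ solves \eqref{eq:layer}, and it is $\cO(|h|)$ by \eqref{eq:Gest}. Its component along the modes which decay towards $\ell_\pm$ is therefore negligible at $\ell_\pm$. With the boundary condition, this gives $h_\pm+A_\pm^{-1}y(\ell_\pm)\in E_\pm$. Hence $\fl(y(\ell_\pm))=-\fl(A_\pm h_\pm)$, and we conclude by applying $\fl$ to the displayed relation.
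\end{proof}

\subsection{Proof of Theorem~\ref{th:spec}}

Every function $z$ can be written uniquely as $z=\tilde z-\delta\bw'$ with $\la\tilde z,\bw'\ra=0$. Put $h^*:=(\bw'(\ell_-),\bw'(\ell_+),0)$. Then $z$ lies in the domain of $\cL$ and solves $(\lambda-\cL)z=f$ if and only if
\begin{equation}\label{eq:equiv}
(\tilde z,\lambda\delta)\ \text{ solves \eqref{eq:G} with the data }\ (f-\delta\cL\bw',\ \delta h^*).
\end{equation}
Since $L^1_{\bw}\bw'=0$, we have $\|\cL\bw'\|_{L^1}+|h^*|\le\es$.

\smallskip\noindent
\emph{Proof of i).} Let $\Sigma_\lambda(f,h)$ denote the number $\sigma$ given by Proposition~\ref{prop:G}. Then \eqref{eq:equiv} reduces to the scalar equation
$$E(\lambda)\,\delta=\Sigma_\lambda(f,0),\qquad E(\lambda):=\lambda-\Sigma_\lambda(-\cL\bw',h^*)=\lambda+\cO(\es).$$
By Rouch\'e's theorem on $|\lambda|=\gamma\eps/2$, the function $E$ has exactly one zero $\lambda_1$ in $\{|\lambda|\le R,\ \Re\lambda\ge-\gamma\eps\}$. This zero is simple and exponentially small. Taking $f=0$ and $\delta=-1$, we obtain an eigenvector of the form $\bw'+\cO(\es)$. The resolvent has a simple pole at $\lambda_1$ with a residue of rank one. So $\lambda_1$ is algebraically simple, and it is real because $\cL$ is real.

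Since $|J|=2/\eps$, \eqref{eq:Gest} and Lemma~\ref{lem:high} give
$$\|(\lambda-\cL)^{-1}\|\le C\eps^{-3/2}\qquad\text{for }\Re\lambda\ge-\gamma\eps,\ \ |\lambda|\ge\gamma\eps/2 .$$
Hence $\|\Pi\|\le C\eps^{-1/2}$, and the form of the eigenvector yields
\begin{equation}\label{eq:Piw}
\|\Pi\bw'-\bw'\|\le\es .
\end{equation}
By the maximum principle, the resolvent of the restriction of $\cL$ to $\Ker\Pi$ is $\cO(\eps^{-3/2})$ on the whole half-plane $\Re\lambda\ge-\gamma\eps$.

We now use the Gearhart--Pr\"uss theorem \cite{Pr}: a semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded on $\{\Re\lambda\geq0\}$. Thus, for $z\in\Ker\Pi$, the function $z(t):=e^{t(\cL+\gamma\eps)}z$ is square integrable. Let $\chi$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Plancherel's formula, applied to $(\partial_t-\cL-\gamma\eps)(\chi z)=\chi'z$, gives
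$$\int_1^\infty\|z(t)\|^2dt\le C\eps^{-3}\|z(0)\|^2 .$$
Since $e^{t\cL}$ is uniformly bounded for $t\le2$, we get $\|z(t)\|\le C\eps^{-3/2}\|z(0)\|$ for all $t$. In the original variables, this is \eqref{eq:semi}, and $\lambda_W=\lambda_1/\eps$.

If $W=\bw$, then $\lambda_1=\Sigma_{\lambda_1}(0,h^*)$, and $|h^*|\le C\eta$ by \eqref{eq:decay}. Cauchy's inequality gives $\lambda_1=\Sigma_0(0,h^*)+\cO(\eta^2/\eps)$. By \eqref{eq:sigma0} and \eqref{eq:V}, this equals $\eps V_\eps'(\xi)+\cO(\es\eta)$.

\smallskip\noindent
\emph{Proof of ii).} The entire function $\Delta_\xi$ tends to $1$ as $\lambda\to+\infty$, so its zeros are isolated. Let $\Omega\subset\{\Re\lambda>0\}$ be a small closed disk centered at $\lambda_0$, with $\Delta_\xi\ne0$ on $\partial\Omega$. Suppose that $\cL$ has no eigenvalue in $\eps\Omega$ along a sequence $\eps\to0$.

By Lemma~\ref{lem:limit}, the estimate \eqref{eq:Gest} holds for $\lambda\in\eps\,\partial\Omega$. Given $f$, let $(\tilde z,\delta)$ be associated with $(\lambda-\cL)^{-1}f$, and let $\tilde Y$ correspond to $\tilde z$. Since $|\lambda|\ge c\eps$, \eqref{eq:equiv} gives
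$$\|\tilde Y\|_\infty+|\lambda\delta|\le C\|f\|_{L^1}$$
on $\eps\,\partial\Omega$. By the maximum principle, the same bound holds at $\lambda=\eps\lambda_0$.

Take this value of $\lambda$ and $f=\chi(\cdot-\ell_\pm/2)\,r_j^\pm$, where $\chi$ is a fixed test function with integral $1$. Steps~1, 3 and~4 of the proof of Lemma~\ref{lem:limit} apply to $\tilde Y$. The only change is that $f$ now contributes to the equation \eqref{eq:amp} of index $(j,\pm)$. We obtain
$$\beta=K\alpha,\qquad\alpha=\Theta_\xi(\lambda_0)\beta+|a_j^\pm|^{-1}e^{-\lambda_0\tau_j^\pm/2}\,\mathbf e_j^\pm,$$
where $(\mathbf e_j^\pm)$ is the canonical basis of $\C^{2n}$. As $(j,\pm)$ is arbitrary, $1-\Theta_\xi(\lambda_0)K$ is onto. This contradicts $\Delta_\xi(\lambda_0)=0$.

The last assertion is classical, and we recall the argument. Let $\fr(s)$ be the maximal spectral radius of $K\Theta\,\Theta_\xi(s)$ for $\Theta\in\mathbb D$. This function is continuous and tends to $0$ at $+\infty$. If $\fr>1$, then $\fr(s)=1$ for some $s>0$. The spectral radius is subharmonic in each entry of $\Theta$, so the maximum is attained at a unitary $\Theta_0$. After multiplying $\Theta_0$ by a phase, the nonzero entire function $\lambda\mapsto\det(1-K\Theta_0\Theta_\xi(\lambda))$ vanishes at $s$. By Kronecker's theorem, it is a locally uniform limit of vertical translates of $\Delta_\xi$. Hurwitz's theorem then provides $\lambda_0$.\qed

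\section{Nonlinear analysis}

In this section, Assumptions~\ref{A1} to~\ref{A4} are in force. We use the variables $x/\eps$ and $t/\eps$, so that $J=(-1/\eps,1/\eps)$ and \eqref{eq:sys} becomes
$$w_t=\cF(w):=A^0(w)^{-1}\big(B(w)w'-F(w)\big)' .$$
The position of the shock is $X=\xi/\eps$, and we now write $\bw_X=\bw(\cdot-X)$. We let $\xi$ vary in a compact interval slightly larger than $I$. The results of Section~\ref{sec:spec} apply after a translation.

\subsection{Construction of accurate quasi-steady states}

\begin{proposition}\label{prop:W}
There are $W_X=\bw_X+Z_X$, satisfying the boundary conditions, and $\sigma(X)\in\R$, both smooth in $X$, such that
\begin{equation}\label{eq:W}
\cF(W_X)=-\sigma(X)\,\bw_X' .
\end{equation}
With $\mathcal Y:=C^1(\bar J)\times C^2(\bar J)$, one has
\begin{equation}\label{eq:West}
\|Z_X\|_{C^2}+\sum_{i=0}^2\big(\|\partial_X^iZ_X\|_{\mathcal Y}+|\partial_X^i\sigma|\big)\le\eps^{-C}\eta,
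\end{equation}
and $\partial_X^i\big(\sigma(X)-V_\eps(\eps X)\big)=\cO(\es\eta)$ for $i=0,1$.
\end{proposition}

\begin{proof}
Let $h_\pm(X):=w_\pm-\bw_X(\pm1/\eps)$. We look for a zero of the map
$$\mathcal G(X,Z,\sigma):=\Big(-\cF(\bw_X+Z)-\sigma\bw_X',\ \ \Gamma_\pm\big(Z(\pm1/\eps)-h_\pm(X)\big),\ \ \la Z,\bw_X'\ra\Big),$$
where $Z\in\mathcal Y$ and the first component lies in $C^0(\bar J)$. For $(Z,\sigma)$ in a fixed small ball, the derivatives of $\mathcal G$ are bounded independently of $\eps$. By \eqref{eq:decay}, $\partial_X^i\mathcal G(X,0,0)=\cO(\eta)$ for every $i\geq0$.

The differential in $(Z,\sigma)$ at the origin is the problem \eqref{eq:G} with $\lambda=0$ and $W=\bw_X$. By \eqref{eq:Gest} and \eqref{eq:Y}, its inverse is $\cO(1/\eps)$. Since $\eta$ is exponentially small, the contraction principle gives a smooth branch of zeros with $\|Z\|_{\mathcal Y}+|\sigma|\le C\eta/\eps$. It differs from the solution of the linearized problem by $\cO(\eps^{-3}\eta^2)$.

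Differentiating $\mathcal G=0$ twice in $X$ gives the bound on the sum in \eqref{eq:West}. The first component of \eqref{eq:W} is $(\rho_Wu_W)'=\sigma\bar\rho_X'$, which gives the $C^2$ bound on the density.

Since $A_\pm h_\pm=F(w_\pm)-F(\bw_X(\pm1/\eps))+\cO(\eta^2)$, formula \eqref{eq:sigma0} shows that $\varphi(X):=\sigma(X)-V_\eps(\eps X)$ is $\cO(\es\eta)$. We also have $|\varphi''|\le\eps^{-C}\eta$. By \eqref{eq:decay}, $\eta$ varies by a bounded factor when $X$ ranges over an interval of length one. On such an interval, Landau's inequality
$$\|\varphi'\|_\infty^2\le C\|\varphi\|_\infty\big(\|\varphi\|_\infty+\|\varphi''\|_\infty\big)$$
gives the estimate on $\varphi'$.
\end{proof}

\subsection{Estimates on the perturbation}

We use the classical local theory for \eqref{eq:sys}, \eqref{eq:bc}. Consider an $H^1$ datum which satisfies the boundary conditions and takes its values in a small compact neighborhood of $\overline{\bw(\R)}$. It gives rise to a unique local solution, which can be continued as long as its $H^1$ norm stays bounded and its values stay in this neighborhood. The solution is obtained by the usual iteration between the transport equation for $\rho$ and a linear parabolic system for $v$. For short times, this iteration is bounded in our class of solutions and contracts in $L^2$.

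The next lemma shows that the $L^2$ norm controls the derivatives.

\begin{lemma}\label{lem:damp}
There is $\iota>0$ with the following property. Let $X(t)$ be affine with $|\dot X|\le\iota$. Let $w$ be a solution such that $z:=w-W_{X(t)}$ satisfies $\|z\|_{H^1}\le\iota$, and put $g:=\cF(W_X)-\dot X\partial_XW_X$. Then there is a function $\mathcal E(t)$, uniformly equivalent to $\|z(t)\|_{H^1}^2$, such that
$$\dot{\mathcal E}+c\big(\mathcal E+\|\psi''\|^2\big)\le C\big(\|z\|^2+\|g\|_{H^1}^2\big).$$
\end{lemma}

\begin{proof}
Write $W=W_{X(t)}$ and $g=(g_0,g_1)$. Let $k,q_W,\omega$ be as in Section~\ref{sec:spec}, centered at $X(t)$. We denote by $\mathcal R$ any function whose $L^2$ norm is bounded by a constant times
$$\mathsf r:=\|z\|+\|\psi'\|+\|g\|_{H^1}+\iota\big(\|\phi'\|+\|\psi''\|\big).$$
We have $z_t=\cF(W+z)-\cF(W)+g$, and
\begin{equation}\label{eq:quad}
|\cF(W+z)-\cF(W)-d\cF(W)z|\le C|z|\big(|z|+|z'|+|\psi''|\big)+C|z'||\psi'| .
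\end{equation}
With $u=u_W+\psi_1$ and the embedding $H^1\subset L^\infty$, the system takes the form
$$\phi_t+(u\phi+\rho_W\psi_1)'=g_0,\qquad\psi_t-d(W)\psi''+q_W\phi'=\mathcal R .$$
Since $\psi$ vanishes on $\partial J$, pairing the second equation with $-\psi''$ gives
\begin{equation}\label{eq:e1}
\frac d{dt}\|\psi'\|^2+c\|\psi''\|^2\le C\|\phi'\|^2+C\mathsf r^2 .
\end{equation}

We now differentiate the first equation in $x$ and add $k$ times the second. The terms $\rho_W\psi_1''$ cancel, and $\Phi:=\phi'+k\psi$ solves
$$\Phi_t+u\Phi'+(2u_W'+kq_W)\Phi=\mathcal R .$$
At the left end point $z$ vanishes for all times, so that $u\Phi=g_0-\rho_W\psi_1'$ there. The boundary term at the right end point has a favorable sign. The terms $\psi_1'\Phi$ and $\omega_t\Phi$ are of type $\mathcal R$. Hence the $L^2$ estimate for this transport equation with weight $\omega$, together with \eqref{eq:weight}, gives
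\begin{equation}\label{eq:e2}
\frac d{dt}\int_J\omega\Phi^2+c\|\phi'\|^2\le C\mathsf r^2+C\|\psi'\|\|\psi''\| .
\end{equation}

We set $\mathcal E:=\int\omega\Phi^2+c'\|\psi'\|^2+\|z\|^2$, with $c'$ so small that \eqref{eq:e2} absorbs the term $C\|\phi'\|^2$ of \eqref{eq:e1}. We have $\|\psi'\|^2\le\|\psi\|\|\psi''\|$ and
$$\frac d{dt}\|z\|^2\le C\|z\|\big(\|z\|_{H^1}+\|\psi''\|+\|g\|\big).$$
For $\iota$ small, Young's inequality gives the result.
\end{proof}

We next follow the solution over a time which is long enough for the stable modes to decay, but so short that the shock hardly moves.

\begin{lemma}\label{lem:step}
There are $C_1,N_0,c_2>0$ such that the following holds with $T:=C_1|\ln\eps|/\eps$ and $\vartheta:=e^{-c_2/\eps}$. Let $\eps X_0\in I$ and $\sigma_0:=\sigma(X_0)$. Let $w(0)$ satisfy the boundary conditions and $a:=\|w(0)-W_{X_0}\|_{H^1}\le\eps^{N_0}$. Then the solution exists on $[0,T]$. Moreover, there is $\delta$ with $|\delta|\le a/\eps$ such that, for $X(t):=X_0+\delta+\sigma_0t$ and $z:=w-W_{X(t)}$,
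$$\sup_{[0,T]}\|z\|_{H^1}\le\eps^{-C}a+\vartheta|\sigma_0|,\qquad\|z(T)\|_{H^1}\le\eps a+\vartheta|\sigma_0| .$$
\end{lemma}

\begin{proof}
Until the last paragraph, we only use $T\le\eps^{-2}$. The constants $c$ and $C$ are thus independent of $C_1$ and $N_0$. Let $\cL$ and $\Pi$ be associated with $W_{X_0}$.

By \eqref{eq:Piw}, we can define $\delta\in\R$ by
$$\Pi\big(w(0)-W_{X_0}+\delta\bw_{X_0}'\big)=0,$$
and $|\delta|\le a/\eps$. By \eqref{eq:West}, $\partial_XW_X=-\bw_X'+\cO(\es)$ in $H^1$. Hence
\begin{equation}\label{eq:z0}
\|z(0)\|_{H^1}\le\eps^{-C}a,\qquad\|\Pi z(0)\|\le\eps^{-C}a^2+\es a .
\end{equation}
By \eqref{eq:W}, the source term of Lemma~\ref{lem:damp} is $g=(\sigma_0-\sigma(X))\bw_X'-\sigma_0\partial_XZ_X$. Therefore
\begin{equation}\label{eq:g}
\|g\|_{H^1}\le\es(a+|\sigma_0|).
\end{equation}

Let $H(t)^2:=\sup_{[0,t]}\|z\|_{H^1}^2+\int_0^t\|\psi''\|^2$, and write $z_t=\cL z+\mathcal N$. The coefficients of $d\cF(W_{X(t)})-\cL$ are $\cO(|X(t)-X_0|+|\sigma_0|)$. By \eqref{eq:quad} and \eqref{eq:g}, as long as $H\le\iota$,
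\begin{equation}\label{eq:N}
\int_0^t\|\mathcal N\|\le\eps^{-C}\big(a+\es+H\big)H+\es(a+|\sigma_0|).
\end{equation}
Since $|\lambda_1|T\le1$, Duhamel's formula and Theorem~\ref{th:spec} give
\begin{equation}\label{eq:Duh}
\|z(t)\|\le\eps^{-C}\Big(e^{-\gamma\eps t}\|z(0)\|+\|\Pi z(0)\|+\int_0^t\|\mathcal N\|\Big).
\end{equation}
Inserting this in Lemma~\ref{lem:damp} and integrating in time, we find
$$H\le\eps^{-C}a+\es|\sigma_0|+\eps^{-C}\big(a+\es+H\big)H .$$
For $N_0$ large, a continuity argument shows that the solution exists on $[0,T]$ and that $H(T)\le\eps^{-C}a+\es|\sigma_0|$. This is the first estimate.

Going back to \eqref{eq:z0}, \eqref{eq:N} and \eqref{eq:Duh}, we obtain
$$\|z(t)\|\le\eps^{-C}\big(e^{-\gamma\eps t}a+a^2\big)+\es(a+|\sigma_0|).$$
For $C_1$ and $N_0$ large, the right-hand side is at most $\eps^2a+\es|\sigma_0|$ on $[T/2,T]$. Lemma~\ref{lem:damp} on this interval gives
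$$\|z(T)\|_{H^1}\le Ce^{-cT}H(T)+C\sup_{[T/2,T]}\big(\|z\|+\|g\|_{H^1}\big),$$
and the second estimate follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We let $W_\xi$ be the function $W_{X}$, $X=\xi/\eps$, written in the original variable, and we set $\cV_\eps(\xi):=\sigma(\xi/\eps)$. The norms in the two scalings differ by powers of $\eps$. Item i) and the first assertion of ii) thus follow from Proposition~\ref{prop:W}.

Suppose that $\sigma(X)=0$. The function $e:=\partial_XW_X$ lies in the domain of the linearization $\cL$ at $W_X$. Differentiating \eqref{eq:W}, we see that it is a quasimode:
$$\cL e=-\sigma'(X)\bw_X'=\sigma'(X)\big(e+\cO(\es)\big).$$
We apply $\Pi$ to this relation. Since $\|\Pi e\|\ge c$ by \eqref{eq:Piw}, we get $\lambda_1=\sigma'(X)(1+\cO(\es))$. Division by $\eps$ completes the proof of ii).

To prove iii), we apply Lemma~\ref{lem:step} on the successive intervals $[iT,(i+1)T]$. We start from $X_0=\xi_0/\eps$, and $X_{i+1}$ is the final position of the step which starts at $X_i$. Let $\sigma_i:=\sigma(X_i)$ and $a_i:=\|w(iT)-W_{X_i}\|_{H^1}$. For $N$ large, $a_0\le\eps^{N_0}$. After decreasing $c_2$, we have
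\begin{equation}\label{eq:rec}
a_{i+1}\le\eps a_i+\vartheta|\sigma_i|,\qquad|\sigma(X)-\sigma_i|\le\vartheta(a_i+|\sigma_i|)
\end{equation}
for all $X$ between $X_i$ and $X_{i+1}$. In particular $a_{i+1}\le\eps^{N_0}$, so the iteration continues as long as $\eps X_i\in I$. From \eqref{eq:rec} we deduce
$$a_{i+1}-4\vartheta|\sigma_{i+1}|\le(\eps+4\vartheta^2)a_i-(3-4\vartheta)\vartheta|\sigma_i|\le2\eps\big(a_i-4\vartheta|\sigma_i|\big),$$
and therefore
\begin{equation}\label{eq:ai}
a_i\le(2\eps)^ia_0+4\vartheta|\sigma_i| .
\end{equation}

Let $\hat X$ be the piecewise affine function such that $\hat X(iT)=X_i$. On $[iT,(i+1)T]$, its slope is $\sigma_i+\cO(a_i)$, and it differs from the function $X(t)$ of Lemma~\ref{lem:step} by at most $a_i/\eps$. By \eqref{eq:rec} and \eqref{eq:ai}, we also have $|\sigma_i|\le2|\sigma(\hat X)|+(2\eps)^ia_0$ there. Hence
$$\|w-W_{\hat X}\|_{H^1}+\Big|\frac{d\hat X}{dt}-\sigma(\hat X)\Big|\le\es|\sigma(\hat X)|+\eps^{-C}(2\eps)^ia_0 .$$
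On this interval, $(2\eps)^i\le\eps^{-1/2}e^{-\eps t/(2C_1)}$. In the original variables, this is \eqref{eq:law} for $\xi(t):=\eps\hat X(t/\eps)$, with $N$ large and a smaller $\gamma$.

Assume finally that $T_*=+\infty$. If $\xi(t)$ did not converge, it would cross some interval infinitely often in both directions. Shrinking this interval, we may assume that $\cV_\eps$ either vanishes on it or is bounded away from zero on it. In the first case, $|\dot\xi|$ is bounded there by an integrable function of time. In the second case, $\dot\xi$ has a fixed sign there for large times. Both cases are impossible, so $\xi(t)$ has a limit $\xi_\infty$. By \eqref{eq:law}, $\cV_\eps(\xi_\infty)=0$ and $w(t)\to W_{\xi_\infty}$.\qed

\section{Applications}

\subsection{Proof of Corollary~\ref{cor:NS}}

Let $\mathsf j:=\rho_\pm u_\pm$. The profile satisfies $\bar\rho\bar u=\mathsf j$ and
$$\mu(\bar\rho)\bar u'=\mathsf j(\bar u-u_-)+P(\mathsf j/\bar u)-P(\rho_-).$$
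The right-hand side is strictly convex in $\bar u$ and vanishes at $u_\pm$, where its derivative is $\mathsf j(1-s_\pm^2/u_\pm^2)$. Hence $u_->s_-$ and $u_+<s_+$. There is a decreasing solution $\bar u$, and
\begin{equation}\label{eq:tail}
\mu(\bar\rho)\bar u'=-b_\pm e^{-\kappa_\pm|x|}\big(1+\cO(e^{-c|x|})\big)\qquad(x\to\pm\infty).
\end{equation}
By the differential equation, this expansion may be differentiated.

We have $d=\mu/\rho$ and $q=P'/\rho$. Assumptions~\ref{A1} and~\ref{A2} hold with $S=\diag(P'/\rho,\rho)$, $a_{1,2}=u\mp s$ and $p=1$. Up to a common factor, $r_{1,2}=(\rho,\mp s)$ and $Ar_j=\rho(a_j,a_j^2)$. The only outgoing wave is $(2,+)$, and $[U]=(\rho_+-\rho_-,0)$. This gives item iii) of Assumption~\ref{A3}. Item ii) holds because the linearized profile equation is scalar and of first order.

For item i), we give a linear version of the argument of He and Huang \cite{HH}, based on the effective velocity. Let $(\phi,\psi)$ be a decaying eigenfunction with $\Re\lambda\ge0$ and $\lambda\ne0$. Put
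$$\chi:=\frac{\bar u\phi+\bar\rho\psi}{\lambda\bar\rho},\qquad\mathsf D:=\lambda+\bar u\partial_x,\qquad\varpi:=\bar\rho P'(\bar\rho),\qquad\bar\mu:=\mu(\bar\rho).$$
The mass equation gives $\phi=-(\bar\rho\chi)'$ and $\psi=\mathsf D\chi-\bar u'\chi$. The momentum equation is
$$\bar\rho(\mathsf D\psi+\bar u'\psi)+\bar u\bar u'\phi=\big(\bar\mu\psi'+\mu'(\bar\rho)\bar u'\phi-P'(\bar\rho)\phi\big)' .$$
Its left-hand side equals $\bar\rho\mathsf D^2\chi-(\mathsf j\bar u'\chi)'$. Since $\mathsf j\bar u'=(\bar\mu\bar u'-P(\bar\rho))'$, the equation becomes
$$\bar\rho\,\mathsf D^2\chi=\big(\varpi\chi'+\mathsf D(\bar\mu\chi')\big)' .$$
The operator $\mathsf D$ commutes with $\bar\rho^{-1}\partial_x$. Hence $\Upsilon:=\mathsf D\chi-\bar\rho^{-1}(\bar\mu\chi')'$ satisfies $\bar\rho\mathsf D\Upsilon=(\varpi\chi')'$. The decaying function $\Psi:=(\varpi\chi'-\mathsf j\Upsilon)/\lambda$ is then a primitive of $\bar\rho\Upsilon$, and we arrive at
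$$\lambda\bar\rho\chi+\mathsf j\chi'-(\bar\mu\chi')'=\Psi',\qquad\lambda\Psi+\bar u\Psi'=\varpi\chi' .$$
We pair these equations with $\chi$ and $\Psi/\varpi$ and add the real parts. The right-hand sides cancel, and
$$\Re\lambda\int\Big(\bar\rho|\chi|^2+\frac{|\Psi|^2}\varpi\Big)+\int\bar\mu|\chi'|^2-\frac12\int\Big(\frac{\bar u}\varpi\Big)'|\Psi|^2=0 .$$
The function $\bar u/\varpi=\mathsf j/(\bar\rho^2P'(\bar\rho))$ is decreasing. Thus $\chi=0$, and Assumption~\ref{A3} holds.

Next, $G_-=\kappa_->0$ and $G_+=-\kappa_+<0$, so that $E_-=\{0\}$ and $E_+=\C(1,0)$. Conditions \eqref{eq:K} give $\beta_1^-=\beta_2^-=0$ and $\beta_1^+=\alpha_2^+$. When $\alpha^-=0$, they also give $(a_2^+)^2\beta_2^+=-(a_1^+)^2\alpha_1^+$. Hence
$$\det(1-K\Theta)=1+\Big(\frac{s_+-u_+}{s_++u_+}\Big)^2\theta_1^+\theta_2^+,$$
which yields the value of $\fr$.

Since $A_+(1,0)=(u_+,u_+^2+s_+^2)$, we have $\fl(y_1,y_2)=y_1/(\rho_+-\rho_-)-\mathfrak m\,y_2$. Moreover, $F(\bw)-F(w_-)=(0,\bar\mu\bar u')$, and $\eta$ is comparable to the sum of the two exponentials in \eqref{eq:VNS}. Thus \eqref{eq:tail} and Theorem~\ref{th:main}~i) give \eqref{eq:VNS} and its differentiated form. In particular $\cV_\eps'<0$. Equating the two terms gives $\xi_*$, and Theorem~\ref{th:main}~ii) gives \eqref{eq:eigNS}.

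Finally, $\cV_\eps(\xi)$ has the sign of $\xi_*-\xi$. By \eqref{eq:law}, the positive and negative parts of $\xi(t)-\xi_*$ can increase by at most $\eps^N/\gamma$ in total. Hence $T_*=+\infty$, and the solution converges to $W_{\xi_*}$.\qed

\subsection{Proof of Proposition~\ref{prop:auto}}

i) Here $G_\pm=A_\pm$, so $E_\pm$ is spanned by the outgoing vectors. The incoming components of $K\alpha$ therefore vanish, and its outgoing components depend only on the incoming components of $\alpha$. Thus $(K\Theta)^2=0$.

ii) Consider a sequence of such shocks with $w_\pm\to w_*$. Since $F(w_+)=F(w_-)$, the direction of $[U]$ tends to that of $A^0r_p$ at $w_*$. In particular, Assumption~\ref{A3}~iii) eventually holds, and $K$ is well defined.

We first prove that, uniformly along the sequence,
\begin{equation}\label{eq:unif}
\pm Q_\pm(z)\ge c|z|^2\qquad(z\in E_\pm).
\end{equation}
Suppose that an eigenvalue $\nu$ of $G_\pm$ tends to $0$, and let $\nu D_\pm\zeta=M_\pm\zeta$ with $|\zeta|=1$. Up to extraction, $\zeta$ tends to a multiple of $r_p$, and
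$$\nu\la S_\pm D_\pm\zeta,r_p^\pm\ra=a_p^\pm\la S_\pm\zeta,r_p^\pm\ra .$$
At $w_*$ we have $\la SDr_p,r_p\ra>0$, because $(1,0)\notin\Ker M$. Hence $\Re\nu$ has the sign of $a_p^\pm$, and the corresponding mode does not enter the definition of $E_\pm$. The restrictions of $G_\pm$ which occur in \eqref{eq:Q} thus have eigenvalues bounded away from $0$, and so have bounded inverses. This proves \eqref{eq:unif}.

Suppose now that $\fr\ge1$ along the sequence. Then there are solutions of $\beta=K\alpha$ with $|\beta|=1$ and $|\alpha_j^\pm|\le|\beta_j^\pm|$. By \eqref{eq:states} and \eqref{eq:unif},
$$c|z_\pm^{\rm b}|^2\le\pm Q_\pm(z_\pm^{\rm b})\le\pm Q_\pm(z_\pm^{\rm s}).$$
We pass to the limit along a subsequence. By \eqref{eq:K}, the coordinates of $z_+^{\rm s}$ and $z_-^{\rm s}$ of index $j\ne p$ then agree. Since $a_p(w_*)=0$, we get $Q(z_+^{\rm s})=Q(z_-^{\rm s})$, and so $z_\pm^{\rm b}=0$. Thus all the incoming amplitudes vanish. Each outgoing $\beta_j^\pm$ equals the incoming $\alpha_j^\mp$, so it vanishes too. This contradicts $|\beta|=1$.\qed

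\subsection{Proof of Proposition~\ref{prop:ex}}

For small $\delta\geq0$, we take $w=(u,v_1,v_2)$, $w_\pm=(\mp1,0,0)$ and
$$F(w)=\Big(\frac{u^2+(1+u)v_1+(1-u)v_2}2,\ \ \frac{v_1}2+\delta(1-u^2),\ \ -\frac{v_2}2-\delta(1-u^2)\Big).$$
For $\delta=0$, the characteristic speeds are $-\frac12,\frac12,1$ at $w_-$ and $-1,-\frac12,\frac12$ at $w_+$, and the profile is $(-\tanh(x/2),0,0)$. The linearized operator is triangular. Its diagonal consists of the linearized Burgers operator and of two operators with constant coefficients. Assumptions~\ref{A1} to~\ref{A3} therefore hold, with $p=2$.

The profile is a transverse heteroclinic orbit, so it persists for small $\delta$. Assumption~\ref{A3} persists as well: it says that the Evans function, which depends continuously on $\delta$, has no zero in $\{\Re\lambda\geq0\}$ other than a simple one at the origin \cite{ZH}. Assumption~\ref{A4} follows from Proposition~\ref{prop:auto}~i). The outgoing vectors are the last two basis vectors, so $\fl(y)=-y_1/2$ and
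$$V_\eps(\xi)=\tfrac12\big(\bar u'(\ell_+)-\bar u'(\ell_-)\big),\qquad\ell_\pm=(\pm1-\xi)/\eps .$$

It remains to find the tails of $\bar u$. The smallest positive eigenvalue of $A_-$ is the root $\nu=\frac12+4\delta+\cO(\delta^2)$ of $(1-\nu)(\nu-\frac12)=2\delta$. Put $s:=\nu-\frac12$, $\tilde u:=\bar u-1$ and $\zeta:=\bar v_1+s\tilde u$. The profile equation gives
$$\zeta'-\nu\zeta=\Big(\frac s2-\delta\Big)\tilde u^2+\frac s2\,\tilde u\,(\bar v_1-\bar v_2).$$
Uniformly in $\delta$, the profile is bounded and $|\bw-w_-|\le Ce^{x/3}$. By dominated convergence, as $\delta\to0^+$,
$$\lim_{x\to-\infty}e^{-\nu x}\zeta(x)=-\delta\Big(\int_\R e^{-x/2}\big(1+\tanh(x/2)\big)^2dx+o(1)\Big)<0 .$$
Fix a small $\delta>0$. The profile then leaves $w_-$ along the eigenvector associated with $\nu$, on which $\zeta=(2\nu-\frac32)\tilde u$. Since $2\nu<\frac32$, we get $\bar u'=b_-e^{\nu x}(1+\cO(e^{cx}))$ as $x\to-\infty$, with $b_->0$.

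The system is invariant under $(x,u,v_1,v_2)\mapsto(-x,-u,v_2,v_1)$. The same argument thus applies at $+\infty$ and gives a constant $b_+>0$. By Theorem~\ref{th:main}~i), up to factors $1+\cO(\es)$,
$$\cV_\eps(\xi)=\tfrac12b_+e^{-\nu(1-\xi)/\eps}-\tfrac12b_-e^{-\nu(1+\xi)/\eps},$$
and this formula may be differentiated. On $I=[-\frac12,\frac12]$, the function $\cV_\eps$ has a zero and $\cV_\eps'>0$. We conclude by Theorem~\ref{th:main}~ii).\qed

\begin{thebibliography}{99}

\bibitem{BMZ} B.~Barker, B.~Melinand, and K.~Zumbrun, \emph{Existence and stability of steady noncharacteristic solutions on a finite interval of full compressible Navier--Stokes equations}, arXiv:1911.06691.

\bibitem{CP} J.~Carr and R.~L. Pego, \emph{Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$}, Comm. Pure Appl. Math. \textbf{42} (1989).

\bibitem{FZ} B.~Fang and Q.~Zhao, \emph{Uniqueness of steady 1-D shock solutions in a finite nozzle via vanishing viscosity arguments}, Commun. Pure Appl. Anal. \textbf{20} (2021).

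\bibitem{GS} M.~Gisclon and D.~Serre, \emph{\'Etude des conditions aux limites pour un syst\`eme strictement hyperbolique via l'approximation parabolique}, C. R. Acad. Sci. Paris S\'er. I \textbf{319} (1994).

\bibitem{Go} J.~Goodman, \emph{Nonlinear asymptotic stability of viscous shock profiles for conservation laws}, Arch. Rational Mech. Anal. \textbf{95} (1986).

\bibitem{dGK} P.~P.~N. de~Groen and G.~E. Karadzhov, \emph{Exponentially slow traveling waves on a finite interval for Burgers' type equation}, Electron. J. Differential Equations (1998), no.~30.

\bibitem{GMWZ} O.~Gu\`es, G.~M\'etivier, M.~Williams, and K.~Zumbrun, \emph{Existence and stability of multidimensional shock fronts in the vanishing viscosity limit}, Arch. Ration. Mech. Anal. \textbf{175} (2005).

\bibitem{HV} J.~K. Hale and S.~M. Verduyn~Lunel, \emph{Introduction to functional differential equations}, Springer, 1993.

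\bibitem{HH} L.~He and F.~Huang, \emph{Nonlinear stability of large amplitude viscous shock wave for general viscous gas}, J. Differential Equations \textbf{269} (2020).

\bibitem{Ho} D.~Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations \textbf{120} (1995).

\bibitem{HZ} J.~Humpherys and K.~Zumbrun, \emph{Spectral stability of small-amplitude shock profiles for dissipative symmetric hyperbolic-parabolic systems}, Z. Angew. Math. Phys. \textbf{53} (2002).

\bibitem{Ka} Ya.~I. Kanel', \emph{A model system of equations for the one-dimensional motion of a gas}, Differ. Uravn. \textbf{4} (1968).

\bibitem{KK} G.~Kreiss and H.-O. Kreiss, \emph{Convergence to steady state of solutions of Burgers' equation}, Appl. Numer. Math. \textbf{2} (1986).

\bibitem{KKL} G.~Kreiss, H.-O. Kreiss, and J.~Lorenz, \emph{Stability of viscous shocks on finite intervals}, Arch. Ration. Mech. Anal. \textbf{187} (2008).

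\bibitem{LO} J.~G.~L. Laforgue and R.~E. O'Malley, Jr., \emph{Shock layer movement for Burgers' equation}, SIAM J. Appl. Math. \textbf{55} (1995).

\bibitem{LM} D.~Le~Peutrec and L.~Michel, \emph{Sharp spectral asymptotics for nonreversible metastable diffusion processes}, Probab. Math. Phys. \textbf{1} (2020).

\bibitem{MS1} C.~Mascia and M.~Strani, \emph{Metastability for nonlinear parabolic equations with application to scalar viscous conservation laws}, SIAM J. Math. Anal. \textbf{45} (2013).

\bibitem{MS2} C.~Mascia and M.~Strani, \emph{Slow motion for compressible isentropic Navier--Stokes equations}, arXiv:1303.5583.

\bibitem{MaZ} C.~Mascia and K.~Zumbrun, \emph{Stability of small-amplitude shock profiles of symmetric hyperbolic-parabolic systems}, Comm. Pure Appl. Math. \textbf{57} (2004).

\bibitem{MeZ} B.~Melinand and K.~Zumbrun, \emph{Existence and stability of steady compressible Navier--Stokes solutions on a finite interval with noncharacteristic boundary conditions}, Phys. D \textbf{394} (2019).

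\bibitem{Pr} J.~Pr\"uss, \emph{On the spectrum of $C_0$-semigroups}, Trans. Amer. Math. Soc. \textbf{284} (1984).

\bibitem{RW} L.~G. Reyna and M.~J. Ward, \emph{On the exponentially slow motion of a viscous shock}, Comm. Pure Appl. Math. \textbf{48} (1995).

\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski, \emph{Elementary linear algebra for advanced spectral problems}, Ann. Inst. Fourier \textbf{57} (2007).

\bibitem{St1} M.~Strani, \emph{Slow motion of internal shock layers for the Jin--Xin system in one space dimension}, arXiv:1207.2024.

\bibitem{St2} M.~Strani, \emph{On the metastable behavior of solutions to a class of parabolic systems}, arXiv:1407.1172.

\bibitem{ZH} K.~Zumbrun and P.~Howard, \emph{Pointwise semigroup methods and stability of viscous shock waves}, Indiana Univ. Math. J. \textbf{47} (1998).

\end{thebibliography}

\end{document}
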